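\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\ex}{\mathrm{Exp}(1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf Exponential Approximation of the Bernoulli-Laplace Spectrum\\
by Pascal's Rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Running head: Exponential Approximation by Pascal's Rule
\end{center}


\bigskip

{\bf Abstract}: A short proof is given of the sharp Berry-Ess\'{e}en
theorem of Chatterjee, Fulman and R\"{o}llin for the spectrum of the
Bernoulli-Laplace Markov chain. The upper bound and its sharpness both
follow from one estimate, which comes from Pascal's rule and the formula
for a sum of cubes. The proof also shows that the Kolmogorov distance to
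the exponential law is at most $n^{-1/2}$ and equals $(en)^{-1/2}+O(1/n)$.

\section{Introduction}

This paper gives an elementary proof of the sharp rate at which the
spectrum of the Bernoulli-Laplace chain approaches the exponential law. In
this chain $n=2m$ balls are divided equally between two urns, and a step
exchanges a uniformly chosen ball of one urn with a uniformly chosen ball
of the other. Equivalently, it is random walk on the Johnson graph
$J(n,m)$. Its eigenvalues (see Diaconis and Shahshahani \cite{DS}) are
\begin{equation} \label{spec}
\tau_i = 1-\frac{i(n-i+1)}{m^2} \quad \mbox{with multiplicity} \quad
\binom{n}{i}-\binom{n}{i-1}, \qquad 0 \leq i \leq m.
\end{equation}
Here and below $\binom{a}{b}=0$ unless $0 \leq b \leq a$. Pick $\tau$
uniformly from these $\binom{n}{m}$ eigenvalues, counted with multiplicity,
and put
\[ W := m\tau+1, \qquad w_j := \frac{j(j+1)}{m} \quad (j=0,1,2,\ldots). \]
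Since $m\tau_{m-j}+1=w_j$, the values of $W$ are $w_0,\ldots,w_m$.

Our basic estimate says that between consecutive points $w_j$, the tail of
$W$ is almost exactly the average of the two endpoint values of $e^{-t}$.

\begin{theorem} \label{average} For every even $n \geq 2$, every integer
$j \geq 1$, and every $t \in [w_{j-1},w_j)$,
\[ 0 \leq \frac{e^{-w_{j-1}}+e^{-w_j}}{2} - \pp(W>t) \leq
\frac{2e^{-2}}{n}. \]
\end{theorem}

Hora \cite{Ho} showed that $W$ converges in law to $\ex$. Chatterjee,
Fulman and R\"{o}llin \cite[Theorem 1.4]{CFR} found the sharp rate. Their
theorem consists of parts 1 and 2 of the next result, with an unspecified
universal constant in part 1. All three parts are quick consequences of
Theorem \ref{average}.

\begin{theorem} \label{main} Let $Z \sim \ex$, and let $n \geq 2$ be even.
\begin{enumerate}
\item For all real $t$,
\[ |\pp(W \leq t)-\pp(Z \leq t)| \leq \frac{1}{\sqrt{n}}. \]
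\item At the points $t_n := w_{\lfloor \sqrt{n} \rfloor}$,
\[ |\pp(W \leq t_n)-\pp(Z \leq t_n)| = \frac{2e^{-2}}{\sqrt{n}}+O(1/n). \]
\item The Kolmogorov distance satisfies
\[ \sup_t |\pp(W \leq t)-\pp(Z \leq t)| = \frac{1}{\sqrt{en}}+O(1/n). \]
\end{enumerate}
\end{theorem}

We now describe earlier work. The only previous proof known to us of an
$O(n^{-1/2})$ bound uniform in $t$ is the one in \cite{CFR}. It treats
$t \leq 1$ and $t \geq 1$ separately, and each range has its own Stein
equation, exchangeable pair, moment computations, and concentration
inequality. Sharpness is proved by a third argument. Chatterjee and Shao
\cite{CS} and Germain and Swan \cite{GS} returned to the example with other
forms of Stein's method and obtained the rate $n^{-1/2}$ in Wasserstein
distance, which does not imply that rate in Kolmogorov distance. General
Kolmogorov bounds for exchangeable pairs that avoid concentration
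inequalities are due to Fulman and Ross \cite{FR} and to Shao and Zhang
\cite{SZ}. To apply such a bound one must still construct a pair and
estimate its conditional moments.

Closest to our approach is Subsection 4.3 of \cite{CFR}. It expresses the
tail of $W$ as a ratio of binomial coefficients, and we start from the same
formula. It also reports a referee's sketch of an $O(n^{-1/2})$ bound for
each {\it fixed} $t$, based on a quoted asymptotic expansion and a
discretization step. Writing a ratio of binomial coefficients in terms of
factors $(1-x)/(1+x)$ is classical. It is done in that subsection, and for
instance by Szabados \cite{Sz} in his refinement of the de Moivre-Laplace
theorem. What we add is to move first to row $n-1$ of Pascal's triangle.
There the exponents sum exactly to $w_j$, and the bounds on the relative
errors sum exactly to $w_j^2/(2n)$. One inequality then covers all $t$,
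with no asymptotic expansion and no separate treatment of small and large
$t$. The list \eqref{spec}, which specifies the law of $W$, is the only
result that we quote.

Section \ref{tail} proves Theorem \ref{average}, and Section \ref{BE}
deduces Theorem \ref{main}. The paper \cite{CFR} also contains two general
inequalities for pairs of random variables with the same law. Our proof
does not use them, but for completeness Appendix \ref{app} derives both
from one lemma, by a shortened form of the original argument.

\section{Tail Estimate for the Spectrum} \label{tail}

This section is devoted to Theorem \ref{average}. We first estimate row
$n-1$ of Pascal's triangle, normalized by its largest entry.

\begin{lemma} \label{row} For $j \geq 0$ let
$q_j := \binom{n-1}{m+j} \big/ \binom{n-1}{m}$. Then
\[ 0 \leq e^{-w_j}-q_j \leq \frac{2e^{-2}}{n}. \]
\end{lemma}

\begin{proof} For $0 \leq x \leq 1$,
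\begin{equation} \label{factor}
(1-x^3)\,e^{-2x} \leq \frac{1-x}{1+x} \leq e^{-2x}.
\end{equation}
The left inequality holds because
$(1+x)(1+x+x^2)=1+2x+2x^2+x^3 \leq e^{2x}$, and the right one is a
rearrangement of $\tanh x \leq x$.

Let $j \leq m$ and $x_k := k/m$. Since $q_0=1$ and
$q_k/q_{k-1}=(m-k)/(m+k)$, we have
\[ q_j = \prod_{k=1}^j \frac{1-x_k}{1+x_k}, \qquad \mbox{while} \qquad
\sum_{k=1}^j 2x_k = w_j, \qquad
\sum_{k=1}^j x_k^3 = \frac{j^2(j+1)^2}{4m^3} = \frac{w_j^2}{2n}. \]
Multiply the inequalities \eqref{factor} for $x_1,\ldots,x_j$ and use
$\prod (1-x_k^3) \geq 1-\sum x_k^3$. This gives
\[ \left( 1-\frac{w_j^2}{2n} \right) e^{-w_j} \leq q_j \leq e^{-w_j}, \]
and the claim follows from $\max_{w \geq 0} w^2e^{-w}=4e^{-2}$. For $j>m$
it follows from the case $j=m$, as $q_j=q_m=0$ and $w_j>w_m$. \end{proof}

{\sc Proof of Theorem \ref{average}.} For $w_{j-1} \leq t<w_j$, we have
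$W>t$ exactly when $\tau=\tau_i$ with $i \leq m-j$. The multiplicities in
\eqref{spec} telescope, and Pascal's rule gives
\[ \pp(W>t) = \frac{\binom{n}{m-j}}{\binom{n}{m}}
= \frac{\binom{n}{m+j}}{\binom{n}{m}}
= \frac{\binom{n-1}{m+j-1}+\binom{n-1}{m+j}}{2\binom{n-1}{m}}
= \frac{q_{j-1}+q_j}{2}. \]
Now apply Lemma \ref{row} to $q_{j-1}$ and $q_j$. \hfill $\Box$

\section{Berry-Ess\'{e}en Bound for the Spectrum} \label{BE}

Here we deduce Theorem \ref{main}. Both bounds are governed by half the
drop of $e^{-t}$ across $[w_{j-1},w_j]$, namely
\[ h_j := \frac{e^{-w_{j-1}}-e^{-w_j}}{2} = e^{-2j^2/n} \sinh(2j/n). \]

\subsection{Upper bound}

Both distribution functions vanish for $t<0$, so let
$t \in [w_{j-1},w_j)$ with $j \geq 1$. Then $e^{-t}$ is within $h_j$ of the
average of $e^{-w_{j-1}}$ and $e^{-w_j}$. The function
$\phi(y):=e^{-2y^2/n}$ satisfies $|\phi'| \leq 2/\sqrt{en}$, the maximum
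being attained at $y=\sqrt{n}/2$. Completing the square gives
\[ h_j = e^{1/(2n)} \, \frac{\phi(j-\frac12)-\phi(j+\frac12)}{2}
\leq \frac{e^{1/(2n)}}{\sqrt{en}}. \]
Hence Theorem \ref{average} yields
\begin{equation} \label{upper}
|\pp(W \leq t)-\pp(Z \leq t)| = |\pp(W>t)-e^{-t}|
\leq \frac{e^{1/(2n)}}{\sqrt{en}}+\frac{2e^{-2}}{n}.
\end{equation}
For $n \geq 2$ the right side is at most
$(e^{-1/4}+\sqrt{2}\,e^{-2})/\sqrt{n}<0.98/\sqrt{n}$. This proves part 1.

\subsection{Lower bound}

At the left endpoint $t=w_{j-1}$, Theorem \ref{average} reads
\[ h_j \leq \pp(W \leq t)-\pp(Z \leq t) \leq h_j+\frac{2e^{-2}}{n}. \]
Fix $a>0$ and take $j=\lfloor a\sqrt{n} \rfloor+1$. Then
$2j^2/n=2a^2+O(n^{-1/2})$ and $\sinh(2j/n)=2a/\sqrt{n}+O(1/n)$, so
\[ h_j = \frac{2ae^{-2a^2}}{\sqrt{n}}+O(1/n). \]
The choice $a=1$ proves part 2. The choice $a=\frac12$, together with
\eqref{upper}, proves part 3. The proof of Theorem \ref{main} is now
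complete. \hfill $\Box$

\appendix
\section{General Berry-Ess\'{e}en Bounds: A Common Derivation} \label{app}

This appendix proves Theorems 1.1 and 1.2 of \cite{CFR}, the second with
its last term halved. The method is not new. The test functions are those
of \cite{CFR}, and the use of an antiderivative in place of exchangeability
is due to R\"{o}llin \cite{Ro}. The savings are that the Taylor expansion
is made only once, and that an integral formula for the second test
function replaces both the power series estimates and the limiting argument
at $W=0$.

From now on $W$ and $W'$ are arbitrary non-negative random variables,
jointly defined and with a common law. Fix $t,\lambda>0$, write $\ii[A]$
for the indicator of $A$, and set
\[ D := W'-W, \quad \Delta := \pp(W \leq t)-\pp(Z \leq t), \quad
T := \ee\bigl(D^2\,\ii[\,|W-t| \leq |D|\,]\bigr). \]
We assume $\ee|D|^3<\infty$, since otherwise the bounds say nothing.

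\begin{theorem} \label{general} {\rm (\cite{CFR})} One has
\[ |\Delta| \leq
\ee\left| \left( \frac{\ee(D|W)}{\lambda}+1 \right) \ii[W>0] \right|
+\ee\left| \frac{\ee(D^2|W)}{2\lambda}-1 \right|
+\frac{\ee|D|^3}{6\lambda}+\frac{T}{2\lambda}. \]
If $\ee(D|W)=-\lambda(W-1)$, then also
\[ |\Delta| \leq \frac{\ee|2\lambda W-\ee(D^2|W)|}{2\lambda t}
+\max\{t^{-1},2t^{-2}\} \frac{\ee|D|^3}{6\lambda}+\frac{T}{2\lambda t}. \]
\end{theorem}

Both bounds come from the next lemma. Derivatives at $t$ are taken from the
left.

\begin{lemma} \label{taylor} Let $f$ be a bounded function on $[0,\infty)$
whose restrictions to $[0,t]$ and $[t,\infty)$ are $C^2$ with
$|f''| \leq M$. Suppose that the values of $f'$ lie in an interval of
length $L$. Then $R(f):=\ee[Df(W)+\frac12 D^2f'(W)]$ satisfies
\[ |R(f)| \leq \frac{M}{6}\,\ee|D|^3+\frac{L}{2}\,T. \]
\end{lemma}

\begin{proof} Let $F(x):=\int_0^x f$. For each $N>0$ the variable
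$F(W' \wedge N)-F(W \wedge N)$ has mean zero and is dominated by
$\|f\|_\infty |D|$. So $F(W')-F(W)$ has mean zero, and Taylor's formula
gives
\[ R(f) = -\ee\left[ D^2 \int_0^1 (1-s)\bigl(f'(W+sD)-f'(W)\bigr)\,ds
\right]. \]
Now $|f'(W+sD)-f'(W)|$ is at most $Ms|D|$ if $|W-t|>|D|$, and at most $L$
otherwise. Integrating in $s$ gives the claim. \end{proof}

{\sc Proof of Theorem \ref{general}.} Let $g(x):=e^{-(t-x)^+}-e^{-t}$. Then
$g'(x)-g(x)=\ii[x \leq t]-(1-e^{-t})$, so $\Delta=\ee[g'(W)-g(W)]$. That is,
\[ \Delta = -\ee\left[ \left( \frac{D}{\lambda}+1 \right) g(W) \right]
-\ee\left[ \left( \frac{D^2}{2\lambda}-1 \right) g'(W) \right]
+\frac{R(g)}{\lambda}. \]
We have $0 \leq g(x) \leq \ii[x>0]$, and $g',g''$ take values in $[0,1]$.
Conditioning on $W$ and using Lemma \ref{taylor} with $M=L=1$ gives the
first bound.

For the second, let $f(x):=g(x)/x$, extended continuously to $0$:
\[ f(x)=\int_0^1 e^{ux-t}\,du \quad (0 \leq x \leq t), \qquad
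f(x)=\frac{1-e^{-t}}{x} \quad (x \geq t). \]
Then $g'-g=xf'-(x-1)f$, and the hypothesis on $\ee(D|W)$ gives
\[ \Delta = \ee\left[ \left( W-\frac{D^2}{2\lambda} \right) f'(W) \right]
+\frac{R(f)}{\lambda}. \]
On $[0,t]$ we have $f'>0$ and
$0<f'' \leq \int_0^1 e^{(u-1)t}\,du \leq t^{-1}$. On $(t,\infty)$ we have
$f'<0$ and $0<f'' \leq 2(1-e^{-t})t^{-3} \leq 2t^{-2}$. So the values of
$f'$ lie in $[f'(t^+),f'(t^-)]$. This interval contains $0$ and has length
$(g'(t^-)-g'(t^+))/t=t^{-1}$, and in particular $|f'| \leq t^{-1}$.
Condition on $W$ and apply Lemma \ref{taylor} with
$M=\max\{t^{-1},2t^{-2}\}$ and $L=t^{-1}$. \hfill $\Box$

\end{document}
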